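\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}

\vskip 1.2cm
\begin{center}
{\large\bf Electric charge quantization without unstable matter?}
\end{center}
\vskip 1cm
\begin{center}
{\bf Abstract}
\end{center}

Classical gauge invariance fixes the electric charges of the known fermions if the Lagrangian violates the lepton numbers and baryon number. In the models proposed for this purpose baryon number changes by one or two units, so that ordinary matter decays. We determine exactly how much of the baryon symmetry can be kept. Let the standard model with seesaw neutrinos be extended by $n$ scalar or fermion multiplets, in arbitrary representations, with renormalizable couplings which quantize charge classically. We prove that the largest baryon symmetry which can survive is $Z_N$, with $N=1$ for $n=1$, $N=2$ for $n=2$, and $N=8\cdot 3^{n-3}$ for every $n\ge3$. Three multiplets are therefore necessary and sufficient for this symmetry to forbid both $\Delta B=1$ and $\Delta B=2$ processes, and we give a three-scalar model in which it does so accidentally. Seven are necessary and sufficient for it to protect every known nucleus to all orders in perturbation theory.

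\newpage

The measured charges of the quarks and leptons are in simple rational ratios, and one would like to know whether the consistency of the theory requires this. We take the gauge group to be that of the standard model,
$$SU(3)_c\otimes SU(2)_L\otimes U(1)_Y, \eqno(1)$$
with Higgs doublet $\phi\sim(1,2,1)$ and electric charge $Q=I_3+Y/2$. Throughout we include right-handed neutrinos with Dirac masses, Majorana masses and generation mixing, and we count them among the standard fields. Invariance of the mass and mixing terms then gives, for every generation [1,2],
$$\begin{array}{lll}
f_L\sim(1,2,-1), & e_R\sim(1,1,-2), & \nu_R\sim(1,1,0),\\[2pt]
Q_L\sim(3,2,1+y_d), & u_R\sim(3,1,2+y_d), & d_R\sim(3,1,y_d).
\end{array}\eqno(2)$$
The parameter $y_d$, observed to be $-2/3$, is free because any multiple of baryon number $B$ can be added to $Y$. Anomaly cancellation would fix it, but unseen heavy fermions can change the anomaly equations. Foot [2] therefore proposed fixing $y_d$ classically, by adding interactions which violate $B$ and conserve standard hypercharge.

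The model of Ref.~[2] has one exotic scalar $\sigma$ with a $\sigma^3\phi$ coupling, and proton decay was estimated to require $M_\sigma\gtrsim10^5$ GeV. Bowes, Foot and Volkas [3] found that this coupling vanishes. They gave other one-scalar models, all with $\Delta B=1$, and a catalogue of two-scalar models with $\Delta B=1$ or $2$. Models with $\Delta B=2$ were studied further in Ref.~[4]. Their proton is stable, but their nuclei are not. Stronger selection rules are also familiar. Baryon triality allows only multiples of $\Delta B=3$ [5], and the tree-level completions of non-derivative baryon number violating operators have recently been listed up to dimension 15, where $\Delta B=3$ first appears [6]. To our knowledge, however, the strongest selection rule available with a given number of new fields has not been determined. We determine it here.

Consider any renormalizable Lagrangian which is invariant under the group (1) with the observed hypercharges, and which contains the standard fields and $n$ exotic irreducible multiplets. These may be scalars or fermions, and a massive Dirac multiplet counts as one. We impose no anomaly condition. Let $G$ be the set of angles $\alpha$ for which $e^{i\alpha B}$, acting on the standard fields, becomes a symmetry when accompanied by some unitary transformation of the exotic fields commuting with the gauge group. The angle $2\pi$ is always in $G$, since it is realized by the centre of $SU(3)_c$. Thus $G$ is a closed subgroup of the circle. If it is the whole circle then $y_d$ is still free. Otherwise $G=Z_N$ for some $N$, the known charges are quantized classically, and all processes among standard particles obey
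$$\Delta B=0 \pmod N \eqno(3)$$
to every order of perturbation theory, provided that the vacuum respects the symmetry. Our result is that the largest possible $N$ is
$$\boxed{\;N_{\max}(1)=1,\qquad N_{\max}(2)=2,\qquad N_{\max}(n)=8\cdot3^{\,n-3}\quad(n\ge3).\;}\eqno(4)$$
We first construct models which reach these values, and then prove that no model exceeds them.

The first two values are reached in Ref.~[3]. For $n=1$ one takes a scalar $(3,1,-2/3)$ with both leptoquark and diquark couplings. For $n=2$ one takes two colour sextets,
$$\Sigma_1\sim(6,1,2+2y_d),\qquad \Sigma_2\sim(6,1,2y_d),$$
with the Yukawa couplings (in two-component notation)
$${\cal L}=\lambda_1\Sigma_1^\dagger u_Rd_R+\lambda_2\Sigma_2^\dagger d_Rd_R+{\rm H.c.},\eqno(5)$$
and the potential term
$\Sigma_1^2\Sigma_2\equiv\epsilon_{abc}\epsilon_{a'b'c'}\Sigma_1^{aa'}\Sigma_1^{bb'}\Sigma_2^{cc'}$.
For $n\ge3$ we keep Eq.~(5), add complex colour and weak singlets $S_1,\dots,S_{n-2}$, and replace the cubic term by
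$$\Delta V=\kappa_0\,\Sigma_1^2\Sigma_2S_1^\dagger+\sum_{j=1}^{n-3}\kappa_j\,S_j^3S_{j+1}^\dagger+\kappa\,S_{n-2}^4+{\rm H.c.}\eqno(6)$$
The first term is of the kind introduced by Mohapatra and Marshak [7], and the sum is a clockwork chain [8]. These terms imply
$$Y(S_j)=3^{j-1}(4+6y_d),\qquad B(S_j)=2\cdot3^{j-1}.\eqno(7)$$
The last term of Eq.~(6) is then gauge invariant only for $y_d=-2/3$, and it breaks $U(1)_B$ to $Z_N$ with $N=8\cdot3^{n-3}$. For the rest of the exotic potential we may take distinct positive squared masses and a term $\lambda(\sum|\sigma|^2)^2$, where the sum is over all exotic scalars. If $\lambda$ is large compared with the $\kappa$'s, this potential is positive away from the origin. Only $\phi$ then has a vacuum expectation value (VEV), and $Z_N$ is unbroken.

In these models the $Z_N$ symmetry is what justifies omitting terms such as $S_1^2$. Three scalars are enough to remove $\Delta B=1$ and $2$ even if every gauge invariant renormalizable term is included. Take
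$$\Sigma\sim(6,1,2/3),\qquad \Omega\sim(15',2,1/3),\qquad \chi\sim(1,4,1),\eqno(8)$$
where $15'$ is the symmetric tensor with four colour indices. The only new Yukawa couplings are those of $\Sigma^\dagger$ to $u_Rd_R$ and $Q_LQ_L$. With $\tilde\phi=i\tau_2\phi^*$, the potential contains
$$\Omega^\dagger_{abcd,i}\Sigma^{ab}\Sigma^{cd}\tilde\phi^i,\qquad
\chi^\dagger_{ijk}\Omega^i\Omega^j\Omega^k,\qquad
\chi^\dagger_{ijk}\phi^i\phi^j\tilde\phi^k.\eqno(9)$$
In the second term colour is contracted with four $\epsilon$ tensors, each taking one index from each $\Omega$. This contraction is symmetric in the three fields, so the term does not vanish. Read from right to left, Eq.~(9) forces $Y(\chi)=1$, $Y(\Omega)=1/3$ and $Y(\Sigma)=2/3$. The Yukawa couplings then force $y_d=-2/3$.

Now assign $B=2/3,\,4/3,\,0$ to $\Sigma,\,\Omega,\,\chi$. Suppose that a potential term contains a net number $x_1$ of $\Sigma$, $x_2$ of $\Omega$, and $x_3$ of $\phi$ and $\chi$ together. Then $2x_1+x_2+3x_3=0$ and $|x_1|+|x_2|+|x_3|\le4$. Up to sign, the non-zero solutions are
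$$(x_1,x_2,x_3)=(2,-1,-1),\quad(0,3,-1),\quad(1,1,-1),\quad(-1,2,0).\eqno(10)$$
The first conserves $B$ and the second has $\Delta B=4$. The last two can only be the cubic terms $\Sigma\Omega\phi^\dagger$, $\Sigma\Omega\chi^\dagger$ and $\Sigma^\dagger\Omega^2$. None of these has a colour singlet, since an $\epsilon$ tensor would have to take two indices from the same symmetric tensor. The general renormalizable Lagrangian for the fields (8) therefore quantizes charge and has an accidental $Z_4$ baryon symmetry. For sufficiently large positive squared masses and self-couplings the coloured scalars have no VEV. The neutral component of $\chi$ acquires a small induced VEV, which carries no baryon number.

We turn to the upper bound in Eq.~(4). It rests on one fact about group representations and two inequalities for integer matrices. The fact is that the vanishing noticed in Ref.~[3] is general:
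$$\sigma^3\phi=\sigma^3\tilde\phi=0\quad\hbox{for every irreducible scalar multiplet }\sigma.\eqno(11)$$
Any such term is a sum of products of a colour invariant and a weak invariant. The three fields are identical, so we may average over their cyclic permutations. It is enough to show that every colour invariant is cyclically symmetric, while every weak invariant has zero cyclic average.

The colour representation with Dynkin labels $(l,l')$ is spanned by tensors $v^{\otimes l}\otimes\xi^{\otimes l'}$ with $\xi\cdot v=0$. Evaluate a trilinear invariant on three such tensors. By the first fundamental theorem of invariant theory [9], the result is a linear combination of monomials
$$\det(v_1,v_2,v_3)^a\,\det(\xi_1,\xi_2,\xi_3)^b\prod_{i\ne j}(\xi_i\cdot v_j)^{n_{ij}}.$$
The degree is $l$ in each $v_j$ and $l'$ in each $\xi_i$, so all row and column sums of $n_{ij}$ are equal. This gives $n_{12}=n_{23}=n_{31}$ and $n_{21}=n_{32}=n_{13}$, and each monomial is cyclically symmetric. Similarly, weak isospin $I$ is spanned by the powers $s^{\otimes 2I}$ of a spinor, and the invariants are polynomials in the brackets $[ij]=\epsilon(s_i,s_j)$ and $[i\phi]=\epsilon(s_i,\phi)$. A monomial of degree $2I$ in each $s_i$ and degree one in $\phi$ exists only for half-integer $I$. It is then $([12][23][31])^{I-1/2}$ times one of the three terms of the Schouten identity
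$$[12][3\phi]+[23][1\phi]+[31][2\phi]=0 .$$
Its cyclic average is zero, which proves Eq.~(11).

To state the inequalities we need some notation [10]. Let $e_a$ denote the unit row vectors. The {\it size} of an integer row is the sum of the absolute values of its entries. All our matrices have rows of size at most four, and a row of size exactly four is called {\it full}. The overall sign of a row will never matter. For a matrix $A$ we define
$$\begin{array}{l}
\tau=\hbox{greatest common divisor of the maximal minors},\\[2pt]
\rho=(\hbox{number of full rows})-(\hbox{their rank modulo 2}).
\end{array}$$
Suppose the rows are independent. The integer vectors in their rational span, taken modulo their integer span, form a finite abelian group. The Smith normal form shows that this group has order $\tau$ and has at least $\rho$ cyclic factors of even order. The order of an element is thus at most $\tau$, and at most $\tau/2^{\rho-1}$ if $\rho\ge1$. If $m$ is a row of coprime integers and $mA=hw$, with $h$ an integer and $w$ an integer vector, then $w$ has order exactly $|h|$. Hence
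$$mA=hw\quad\Longrightarrow\quad |h|\le\tau\,(3/4)^{\rho-1}.\eqno(12)$$

We shall shorten matrices in two ways. The first is to delete rows or columns. This cannot increase $\rho$, because the rows which remain full are a subset of the old full rows with the same non-zero entries. The second is to {\it merge} columns $a$ and $b$, that is, to substitute $e_a\to\pm e_b$ in every row. No size increases, and modulo 2 we are taking the quotient by $e_a+e_b$. So merging raises $\rho$ by at most one, and it does not raise $\rho$ in either of the following situations:
\begin{itemize}
\item[(i)] $e_a+e_b$ is not in the span of the rows modulo 2;
\item[(ii)] a full row, or its sum with another full row, equals $e_a+e_b$ modulo 2, and we discard that row after merging.
\end{itemize}
In (i) the rank of the old full rows is unchanged. In (ii) their rank and their number both fall by one. Note also that if $e_a\mp e_b$ is itself a row, then merging by $e_a\to\pm e_b$ and discarding this row leaves $\tau$ unchanged.

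The first inequality says that a $d\times d$ matrix satisfies
$$|\det A|\le3^d(4/3)^\rho.\eqno(13)$$
We use induction on $d$. If there is a row $3e_a\pm e_b$, write
$$3e_a\pm e_b=2(e_a\pm e_b)+(e_a\mp e_b).\eqno(14)$$
By linearity, $|\det A|\le2|\det A'|+|\det A''|$, where $A'$ and $A''$ are obtained by merging $a$ and $b$ with the two possible signs and discarding this row. By (ii) neither has larger $\rho$, and Eq.~(13) follows. If there is no such row, then every row has Euclidean length at most 3, apart from rows $4e_a$, of which there are at most $\rho$. Hadamard's inequality then gives Eq.~(13). Combining it with Eq.~(12), we have for a non-singular $d\times d$ matrix
$$mA=hw\quad\Longrightarrow\quad|h|\le4\cdot3^{d-1}.\eqno(15)$$

The second inequality will account for hypercharge conservation. Let $R$ be a $k\times(k+1)$ matrix of rank $k$, with columns labelled $0,\dots,k$. Let $y$ be its null vector with coprime integer entries, which we make non-negative by changing the signs of columns. The maximal minors are then $\pm\tau y_j$. Assume that $y_0$ is a positive multiple of 3, and that no row has the form $3e_a-e_0$, which we call {\it forbidden}. With $T=3^{k-2}(4/3)^\rho$, we claim that
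$$\begin{array}{ll}
\tau\le2T & \hbox{always},\\[2pt]
\tau\le T & \hbox{if $y_j$ is positive and even for some $j\ne0$.}
\end{array}\eqno(16)$$

Two observations will be useful. First, merging by $e_j\to-e_0$ gives a square matrix with determinant $\pm\tau s$, where $s=y_0+y_j$. If $s$ is odd then (i) applies, since every row is orthogonal to $y$. Thus Eq.~(13) gives
$$\tau\le 9T/s\quad(s\hbox{ odd}),\qquad\qquad\tau\le12T/s\quad(s\hbox{ even}).\eqno(17)$$
Second,
$$\tau\le T\quad\hbox{if $R$ has two rows $3e_a-e_b$ and $3e_a-e_c$},\eqno(18)$$
even if one of them is forbidden. Their difference is $e_c-e_b$, so merging $b$ with $c$ and discarding one of the two rows preserves $\tau$. By (ii) it does not raise $\rho$. Deleting column 0 and using Eq.~(13) now gives $\tau y_0\le3^{k-1}(4/3)^\rho$, which implies Eq.~(18).

We prove Eq.~(16) by induction on $k$. For $k=1$ there is nothing to prove, since the only row compatible with the assumption on $y_0$ is forbidden. For $k\ge2$ we first dispose of four possibilities.
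\begin{itemize}
\item[(a)] There is a row $ce_a$. Then $y_a=0$. Deleting this row and column $a$ divides $\tau$ by $|c|$, and if $|c|=4$ it lowers $\rho$ by at least one. The smaller matrix satisfies the same hypotheses, so induction applies.
\item[(b)] There is a row $3e_a\pm e_b$ with $y_a=y_b=0$. Applying Eq.~(14) to the minor which omits column 0 gives $\tau\le2\tau'+\tau''$ for the two merged matrices. Each of these either has dependent rows and contributes zero, or satisfies the same hypotheses with no larger $\rho$. Again induction applies.
\item[(c)] There is a row $3e_a-e_b$ with $y_b=3y_a\ge6$. Then $b\ne0$, and $s=y_0+y_b$ is either 9 or at least 12. Equation (17) gives $\tau\le T$.
\item[(d)] There are two rows of the form $3e_a-e_b$, with $(y_a,y_b)=(1,3)$, which share a column. If they share $a$ we use Eq.~(18). If they share $b$, their difference is $3(e_a-e_{a'})$. Merging by $e_{a'}\to e_a$ and discarding one of the rows divides $\tau$ by 3, and by (ii) does not raise $\rho$. If no forbidden row is created we use induction. A new forbidden row can only be $3e_a-e_0$, and then Eq.~(18) applies to the smaller matrix, which still contains $3e_a-e_b$.
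\end{itemize}
If none of these occurs, $R$ has $p$ rows $3e_a-e_b$ with $(y_a,y_b)=(1,3)$, which lie in disjoint pairs of columns other than column 0. It has $z\le\rho$ rows $2e_a\pm2e_b$, and all its other rows have squared length at most 6. The Cauchy--Binet formula and Hadamard's inequality give
$$\tau^2|y|^2=\det RR^{\sf T}\le10^p\,6^{k-p}(4/3)^z.\eqno(19)$$

The first line of Eq.~(16) follows from Eq.~(17) if some $s$ is at least 5. If there is no such $s$, then $y_0=3$, $p=0$ and $|y|^2\ge10$. It then follows from Eq.~(19), because $6^k/10\le4\cdot9^{k-2}$.

For the second line, the even entry of $y$ gives $|y|^2\ge13+10p$ and $2p\le k-1$. Moreover $|y|^2\ne13$. Otherwise the non-zero entries of $y$ would be 3 and 2, no row of size at most four could involve these two columns, and the rank would be less than $k$. Therefore
$$\tau^2\le U\,(4/3)^z,\qquad U=\frac{10^p\,6^{k-p}}{\max(14,\,13+10p)}.\eqno(20)$$
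We check that this implies $\tau\le3^{k-2}(4/3)^z$, remembering that $\tau$ is an integer divisible by $2^z$.
\begin{itemize}
\item For $k=2$, $U=18/7$. Thus $\tau=1$ if $z\le1$, and $z=2$ is impossible.
\item For $k=3$, $U<16$. Thus $\tau\le3$ if $z=0$ and $\tau\le4$ if $z=1$. If $z\ge2$ we use $16\le9(4/3)^z$.
\item For $k=4$, $U<94$. Thus $\tau\le9$ if $z=0$. If $z\ge1$ we use $94<81(4/3)^z$.
\item For $k=5$ and $p=0,1,2$, $U<655<9^3$. Every allowed pair $(k,p)$ with $k>5$ is reached from these by steps $(1,0)$, which multiply $U$ by 6, and steps $(2,1)$, which multiply it by less than 60. Hence $U<9^{k-2}$ for all $k\ge5$.
\end{itemize}
This completes the proof of Eq.~(16).

We can now bound $N$ in an arbitrary model with $G=Z_N$. Choose the exotic multiplets so that the symmetry with $\alpha=2\pi/N$ multiplies the $j$th one by a phase $e^{i\theta_j}$ [11]. Split the Lagrangian into terms of definite degree in each multiplet and its conjugate. For the $i$th term, let the row $r_i$ list the net number of each exotic multiplet, and let $b_i$ be the baryon number of its standard quarks. Invariance means that $r_i\cdot\theta+2\pi b_i/N$ is a multiple of $2\pi$. So for any integers $m_i$,
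$$\sum_i m_ir_i=0\quad\Longrightarrow\quad \Delta\equiv\sum_i m_ib_i=0\pmod N.\eqno(21)$$
There is a relation with $\Delta\ne0$. Otherwise we could solve $r_i\cdot\beta=-b_i$ for all $i$, and giving the exotic fields baryon numbers $\beta_j$ would restore $U(1)_B$. Since the relations of minimal support span all relations, we may choose one of minimal support with $\Delta\ne0$ and coprime $m_i$. We keep only its terms. There are $k+1$ of them, their rows have rank $k$ with $1\le k\le n$, and any $k$ of the rows are independent. We also keep only $k$ independent columns, including the column of an exotic fermion if any such column is non-zero. Dropping the other columns does not change the relations among the rows. As $N\le|\Delta|$, it suffices to show that
$$|\Delta|=1\qquad\hbox{or}\qquad|\Delta|\le8\cdot3^{k-3}.\eqno(22)$$

Suppose first that all exotic fermion columns vanish. Each term containing fermions is then a Yukawa coupling with $r_i=\pm e_j$ and $|b_i|\le2/3$, and its column $j$ has necessarily been kept. Let there be $t\ge1$ such terms. If two contain the same scalar, they form the entire relation. Then $|\Delta|\le4/3$, and so $|\Delta|=1$. We may therefore assume that the $t$ scalars are distinct. Let $m$ be the row of coefficients of the $d=k+1-t$ purely scalar terms. Its entries are coprime, because the Yukawa coefficients are integer combinations of them.

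If $t\ge2$, let $c_1,\dots,c_t$ be the columns of these $t$ scalars in the $d$ purely scalar terms. The Yukawa coefficients are $\pm m\cdot c_j$, so that
$$|\Delta|\le\frac23\,h,\qquad h=\sum_{j=1}^t|m\cdot c_j|.\eqno(23)$$
Merge these columns into one column $c$, choosing the signs so that $m\cdot c=h$. This gives a $d\times d$ matrix $A$ for which $mA$ is $h$ times a unit vector. It is non-singular. Indeed, any row which annihilates the other $d-1$ columns extends to a relation and so is proportional to $m$, while $h\ne0$. Equation (15) with $d\le k-1$ gives $h\le4\cdot3^{k-2}$, and Eq.~(22) follows.

If $t=1$, call the scalar in the Yukawa term $X$, and put $\eta=3|Y(X)|$. From Eq.~(2) with $y_d=-2/3$, the possibilities are
$$\begin{array}{lll}
\hbox{leptoquark coupling:} & |b|=1/3, & \eta\in\{1,2,4,7,8\},\\[2pt]
\hbox{diquark coupling:} & |b|=2/3, & \eta\in\{2,4,8\}.
\end{array}\eqno(24)$$
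Form $R$ from the $k$ purely scalar terms, adding a column 0 for the net number of $\phi$. Every dropped column is a combination of the kept columns other than that of $X$, as one sees from the Yukawa row. Hypercharge conservation therefore gives a null vector of $R$ with $y_X/y_0=\eta/3$, so that $y_0$ is a multiple of 3. A forbidden row would be a term $\sigma^3\phi$ or $\sigma^3\tilde\phi$, which Eq.~(11) excludes. Thus Eq.~(16) applies, and its second line applies to a diquark, for which $y_X$ is even. The row $mR$ is orthogonal to $y$ and is non-zero only in the columns of $X$ and $\phi$. Hence $mR=h(3e_X-\eta e_0)$ for an integer $h$, and $|\Delta|=3|hb|$. By Eqs.~(12) and (16),
$$\begin{array}{ll}
\hbox{leptoquark:} & |\Delta|=|h|\le\frac43\cdot2\cdot3^{k-2},\\[3pt]
\hbox{diquark:} & |\Delta|=2|h|\le2\cdot\frac43\cdot3^{k-2}.
\end{array}\eqno(25)$$
Both bounds equal $8\cdot3^{k-3}$.

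It remains to treat the case in which the column of an exotic fermion $\psi$ has been kept. Add a quark column $q$ with entries $3b_i$. We obtain a non-singular $(k+1)\times(k+1)$ matrix $A$ with $mA=3\Delta\,e_q$, where $m$ now contains all the coefficients. Let there be $g\ge2$ fermion columns, counting $q$, and $F\ge g$ terms containing fermions. Each of these terms has size at most two in the fermion columns and at most one in the scalar columns. Each kept exotic fermion occurs in at least two terms, since its column is annihilated by $m$.

Let $W$ be the sum of the absolute values of the $g\times g$ minors of the $F\times g$ fermion block, and expand $\det A$ along the fermion columns. In a complementary minor, the rows left over from this block are zero or unit vectors up to sign. That minor therefore vanishes or reduces to a minor of the $k+1-F$ purely scalar rows. Equations (12) and (13) give
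$$|\det A|\le W\,3^{k+1-F}(4/3)^\rho,\qquad 3|\Delta|\le4W\,3^{k-F}.\eqno(26)$$
So Eq.~(22) holds whenever $W\le2\cdot3^{F-2}$. Now $W$ is at most the product of the sizes of the $g$ columns, and these sizes sum to at most $2F$. The product is at most 18 for $F=4$, and at most $3^{2F/3}\le2\cdot3^{F-2}$ for $F\ge5$. If $F=2$, one row of the block contains both $\psi$ and $q$, so $W\le2$. If $F=g=3$, some row has two non-zero entries, and Hadamard's inequality gives $W\le4\sqrt2<6$. If $F=3$ and $g=2$, each minor is at most 2 in absolute value, and so $W\le6$, unless the block contains both $2e_q$ and $2e_\psi$.

In this last case the three rows of $A$ are, up to signs,
$$a_1=w_1+2e_q,\qquad a_2=w_2+2e_\psi,\qquad a_3=w_3+c\,e_\psi+c'e_q,$$
where the scalar parts $w_i$ have size at most one, $c$ is 1 or 2, and $|c'|\le2-c$. The $\psi$ column gives $m_3=-2m_2/c$. The row $a=a_2-(2/c)a_3+c'a_1$ has only scalar entries and size at most four, and
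$$m_1a_1+m_2a_2+m_3a_3=h\,a_1+m_2\,a,\qquad h=m_1-c'm_2 .$$
Thus $\Delta=2h/3$. The row $a$ and the $k-2$ purely scalar rows form a non-singular matrix on the $k-1$ scalar columns, and a combination of them with coprime coefficients equals $-hw_1$. Equation (15) gives $|h|\le4\cdot3^{k-2}$, so Eq.~(22) holds here too.

Since $k\le n$ and $N$ is an integer, Eq.~(22) gives $N=1$ for $n=1$, $N\le2$ for $n=2$, and $N\le8\cdot3^{n-3}$ for $n\ge3$. Together with the models above, this proves Eq.~(4).

Let us see what this means for the stability of matter, taking the exotic particles to be heavier than any known nucleus. Equation (3) allows baryon number $B$ to become $B-N$, which may be negative. A nucleus is therefore protected only when $N$ is more than about twice its mass number. For ${}^{16}$O this takes five multiplets, since $N_{\max}(4)=24$ and $N_{\max}(5)=72$. With six multiplets $N\le216$, which cannot protect ${}^{238}$U. With seven, Eq.~(6) gives $N=648$. A nucleus with at most 300 nucleons could then change its baryon number only by producing at least 348 antibaryons, or still more baryons, and energy conservation forbids this. Seven is thus the least number of multiplets for which the baryon symmetry protects all known nuclei.

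The limits on the exotic masses weaken rapidly as $N$ grows. An operator with $\Delta B=N$ contains at least $3N$ quark fields and has dimension at least $9N/2$. For couplings of order one and a common exotic mass $M$ not below the weak scale, dimensional analysis suggests a width
$$\Gamma\lesssim M_P\,(M_P/M)^{9N-8},\eqno(27)$$
where $M_P$ is the proton mass. This is only an order of magnitude estimate, and it plays no part in the proof of Eq.~(4). For the accidental $Z_4$ model it gives lifetimes above $10^{32}$ years once $M$ exceeds about 200 GeV. This should be compared with $10^5$ GeV in Ref.~[2], and with the 500 TeV which neutron--antineutron oscillations require of the two-sextet model with unit couplings [4]. The relevant limits would instead come from colliders and flavour physics, which we have not analysed.

Finally we note the scope of the result. The selection rule (3) is perturbative. Without exotic fermions, electroweak instantons change $B$ by three units, at an exponentially small rate at zero temperature [12]. They leave a $Z_3$ subgroup intact in the models (6) with $n\ge4$. The upper bound covers both imposed and accidental symmetries, but we have not determined the largest $N$ which can be purely accidental for $n\ge3$. Our accidental example uses a large colour representation, so that $SU(3)_c$ is not asymptotically free above its mass. We have also kept the gauge group (1) fixed.

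In conclusion, quantizing electric charge classically requires baryon number to be broken, but it does not require any known nucleus to decay through this breaking in perturbation theory. We have found the strongest baryon selection rule compatible with classical charge quantization for every number of exotic scalar and fermion multiplets. The known one- and two-scalar models already have the largest possible $N$, whatever representations are allowed. From three multiplets onward the optimum is $8\cdot3^{n-3}$, and scalars alone attain it.

\vskip 1cm
\noindent
{\bf References:}
\vskip .4cm
\noindent
[1] K. S. Babu and R. N. Mohapatra, Phys. Rev. Lett. 63, 938 (1989); R. Foot, G. C. Joshi, H. Lew and R. R. Volkas, Mod. Phys. Lett. A5, 2721 (1990).
\vskip .4cm
\noindent
[2] R. Foot, ``Electric charge quantization without anomalies?'', Phys. Rev. D49, 3617 (1994).
\vskip .4cm
\noindent
[3] J. P. Bowes, R. Foot and R. R. Volkas, Phys. Rev. D54, 6936 (1996), hep-ph/9609290. The scalars considered there have the quantum numbers of fermion bilinears.
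\vskip .4cm
\noindent
[4] J. M. Arnold, B. Fornal and M. B. Wise, Phys. Rev. D87, 075004 (2013), arXiv:1212.4556. See also A. Helset, C. Murgui and M. B. Wise, arXiv:2104.03316.
\vskip .4cm
\noindent
[5] L. E. Ib\'a\~nez and G. G. Ross, Nucl. Phys. B368, 3 (1992); K. S. Babu, I. Gogoladze and K. Wang, hep-ph/0306003.
\vskip .4cm
\noindent
[6] J. Heeck, D. Sokhashvili and A. Thapa, arXiv:2603.17050. For searches with $\Delta B>1$ see J. Heeck and V. Takhistov, arXiv:1910.07647.
\vskip .4cm
\noindent
[7] R. N. Mohapatra and R. E. Marshak, Phys. Rev. Lett. 44, 1316 (1980). In that work the colourless scalar has a VEV, which gives $\Delta B=2$.
\vskip .4cm
\noindent
[8] K. Choi and S. H. Im, JHEP 01 (2016) 149; D. E. Kaplan and R. Rattazzi, Phys. Rev. D93, 085007 (2016). The exponentially large discrete symmetries of such chains are known; see for example S. Fichet and P. Saraswat, arXiv:1909.02002.
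\vskip .4cm
\noindent
[9] H. Weyl, {\it The Classical Groups} (Princeton University Press, 1939). The theorem states that the polynomial $SL(d,{\mathbb C})$ invariants of vectors and covectors are generated by their pairings and by the determinants of $d$ vectors or of $d$ covectors. We use it for $d=2$ and $d=3$.
\vskip .4cm
\noindent
[10] The Smith normal form was applied to remnant discrete symmetries by B. Petersen, M. Ratz and R. Schieren, JHEP 08 (2009) 111. Determinant bounds on the abelian symmetries of multi-Higgs-doublet models were obtained by I. P. Ivanov, V. Keus and E. Vdovin, arXiv:1112.1660, and by I. P. Ivanov and C. C. Nishi, arXiv:1309.3682. The closest mathematical work we know is P. J. Freitas, S. Friedland and G. Porta, arXiv:1108.4078. They bound the ratios of entries of a null vector of an integer matrix with rows of bounded size, and they also treat rows like $3e_a\pm e_b$ separately before using a Hadamard inequality. We need the orders of group elements instead, with the hypercharge constraint of Eq.~(16).
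\vskip .4cm
\noindent
[11] A single unitary transformation commuting with the gauge group can be diagonalized by mixing equivalent multiplets. Two real scalar multiplets which are rotated into each other are combined into one complex multiplet, which only lowers $n$. Any remaining real multiplet has phase $\pm1$ and zero hypercharge. We count each of its occurrences as $+1$ in $r_i$, and include its kinetic term among the purely scalar terms. The two chiralities of a Dirac multiplet have the same phase because of their mass term.
\vskip .4cm
\noindent
[12] G. 't Hooft, Phys. Rev. Lett. 37, 8 (1976).

\end{document}
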